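# Exponential decay of correlations for Markov spacings: a short proof without regeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Heydenreich and Jansen proved that a stationary point process on the line has exponentially decaying pair correlations if its spacings form a geometrically ergodic, spread-out $k$-step Markov chain whose partial sums have exponential moments. We give a short, self-contained proof that uses no minorisation, splitting, regeneration, spectral theory or earlier renewal theorem. We estimate characteristic functions directly and extend the estimates off the imaginary axis by the maximum principle. The assumption that the spacings are positive or reversible is not needed.

## 1. Introduction

Let $(Z_n)_{n\in\mathbb Z}$ be a stationary ergodic real sequence with $\mathbb P(Z_1=0)=0$ and $\mu=\mathbb EZ_1\in(0,\infty)$. Put $X_0=0$ and $X_n-X_{n-1}=Z_n$. As in [2], let $\Phi$ be the stationary point process with intensity $1/\mu$ and Palm version $\Phi^0=\sum_{n\in\mathbb Z}\delta_{X_n}$.

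**Theorem 1.** *Suppose that $M_n=(Z_{n-k+2},\dots,Z_{n+1})$ is a Markov chain on $\mathbb R^k$, with kernel $P$ and stationary law $\pi$, and that:*

* *(a) there is $q\in(0,1)$ such that, for every $x$, $\|P^n(x,\cdot)-\pi\|\le C(x)q^n$ for all $n\ge1$, with $C(x)<\infty$;*
* *(b) $\limsup_n\frac1n\log\mathbb Ee^{tX_n}<\infty$ for all $t$ in a neighbourhood of $0$;*
* *(c) there is $\ell\ge1$ such that, for every starting point $x$, the law of $(M_\ell,X_\ell)$ is not singular with respect to $\pi\otimes\mathrm{Leb}$.*

*Then there is $\varepsilon>0$ such that, for all bounded intervals $A,B$,*
$$\mathbb E[\Phi(A)\Phi(B+t)]-\mathbb E[\Phi(A)]\,\mathbb E[\Phi(B)]=O(e^{-\varepsilon t})\qquad(t\to\infty).$$

This is the main theorem of Chan, Heydenreich and Jansen [2, Theorem 2.8], without their additional assumption that the spacings are positive or reversible.

**Previous work.** The substance of Theorem 1 is a renewal theorem with exponential remainder. For independent steps this is due to Stone [9, 10]. Alsmeyer and Hoefs [1] treated block factors by regeneration. Fuh [3] treated Markov random walks by spectral perturbation theory. He assumes a minorisation condition, boundedness of the exponentially tilted operators on a Banach space, and second moments bounded uniformly in the starting point. The last condition already fails for the autoregressive example in [2].

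The only proof I know under the hypotheses of [2] is the one given there. It proceeds as follows.

1. Minorisation lemmas, including Niemi's, are used to construct split chains.
2. A theorem of Nummelin and Tweedie [7] gives exponential tails for the regeneration times.
3. The walk is decomposed into cycles, whose exponential moments are estimated.
4. Stone's decomposition theorem [10] is applied to the embedded random walk.

This is done first for strongly aperiodic chains and then in general.

**What is new.** The proof below uses none of these constructions or theorems. It rests on two elementary lemmas.

* Lemma 3 says that a kernel which is dominated by $P^N(x,\cdot)+\pi$, and is small on $\pi$-average, has exponentially small powers. It follows directly from (a).
* Lemma 4 extends exponential decay from the imaginary axis to a complex neighbourhood, given only a crude exponential bound such as (b). As a result, no exponentially tilted operator is ever needed.

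We apply this pair of lemmas twice, once at high and once at low frequencies, and then shift a contour. The argument works on any standard Borel state space, and with a Cramér-type condition in place of (c). Section 5, which is not needed for Theorem 1, also recovers the Markov renewal theorem [2, Theorem 5.1].

**Borrowed ideas.** Fourier kernels go back to Nagaev [6], and the contour shift is Stone's [9]. That smallness on average can replace smallness in norm is the theme of the Keller–Liverani method; see [4]. Building a Lyapunov function from hitting times is standard [5, Chapter 15]. Lemma 4 is a case of the classical two-constants theorem. The coefficients $c_m$ in Section 4 are a variant of the centred moments of Statulevičius [8].

## 2. Reduction to a renewal estimate

Let $(M_n)_{n\ge0}$ be a stationary Markov chain on a standard Borel space, with kernel $P$ and stationary law $\pi$. For a real measurable function $f$, put
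$$X_n=\sum_{j=0}^{n-1}f(M_j),\qquad U(B)=\sum_{n\ge0}\mathbb P(X_n\in B).$$
In Theorem 1, $f$ is the last coordinate.

We write $\|\cdot\|$ for the total variation norm, so that probability measures have norm $1$. For a complex kernel $T$, let $|T|(x,\cdot)$ be the variation measure of $T(x,\cdot)$. This is again a kernel, because the $\sigma$-algebra is countably generated, and $|TT'|\le|T|\,|T'|$. Define
$$\Pi(x,dy)=\pi(dy),\qquad K_\theta(x,dy)=e^{-i\theta f(x)}P(x,dy)\quad(\theta\in\mathbb R).$$
Then $K_\theta^ng(x)=\mathbb E_x[e^{-i\theta X_n}g(M_n)]$ and $|K_\theta^n|\le P^n$.

**Theorem 2.** *Assume that:*

* *(H1) for some $q\in(0,1)$, the function $C(x)=1\vee\sup_{n\ge1}q^{-n}\|P^n(x,\cdot)-\pi\|$ is finite $\pi$-a.e.;*
* *(H2) for some $a>0$ and $L\ge1$, $\mathbb Ee^{a|X_n|}\le L^n$ for all $n\ge0$, and $\mu=\mathbb EX_1>0$;*
* *(H3) for some $\ell\ge1$ and every $r>0$, $\sup_{|\theta|\ge r}\|K_\theta^\ell(x,\cdot)\|<1$ for $\pi$-a.e. $x$.*

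*Then there is $\varepsilon>0$ such that, for every bounded interval $B$,*
$$U(B+t)=\mu^{-1}\,\mathrm{Leb}\big((B+t)\cap[0,\infty)\big)+O(e^{-\varepsilon|t|}),\qquad t\in\mathbb R.$$

For independent steps and $\ell=2$, (H3) is Cramér's condition.

**Proof of Theorem 1 from Theorem 2.** Clearly (a) implies (H1).

By (b), there are $a>0$, $L_0\ge1$ and $n_0$ with $\mathbb Ee^{2a|X_n|}\le L_0^n$ for $n\ge n_0$. For any $n\ge1$ we have $|X_n|\le|X_{n+n_0}|+|X_{n+n_0}-X_n|$. Cauchy–Schwarz and stationarity give $\mathbb Ee^{a|X_n|}\le L_0^{n/2+n_0}$, and (H2) follows.

Fix $x$. By (c), the law of $(M_\ell,X_\ell)$ under $\mathbb P_x$ dominates a measure $\kappa(y,s)\,\pi(dy)\,ds$ of mass $\alpha>0$. Hence
$$\|K_\theta^\ell(x,\cdot)\|\le1-\alpha+\int\Big|\int e^{-i\theta s}\kappa(y,s)\,ds\Big|\,\pi(dy).$$
The last term is continuous in $\theta$ and is strictly less than $\alpha$ for $\theta\ne0$. It tends to $0$ as $|\theta|\to\infty$, by the Riemann–Lebesgue lemma and dominated convergence. This gives (H3).

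By stationarity, $X_{-n}$ has the law of $-X_n$; reversibility is not needed for this. So $\mathbb E\Phi^0(J)=U(J)+U(-J)$ for every interval $J$ not containing $0$. The Campbell formula, which defines the Palm version, and Theorem 2 now give, as $t\to\infty$,
$$\mathbb E[\Phi(A)\Phi(B+t)]=\frac1\mu\int_A\mathbb E\Phi^0(B+t-s)\,ds=\frac{\mathrm{Leb}(A)\,\mathrm{Leb}(B)}{\mu^2}+O(e^{-\varepsilon t}).\qquad\square$$

## 3. Two lemmas

**Lemma 3.** *Assume (H1). There is $N_0$ such that the following holds for all $N\ge N_0$. If a complex kernel $T$ satisfies*
$$|T|\le P^N+\Pi\qquad\text{and}\qquad\pi|T|1\le10^{-6},$$
*then $\pi|T|^n1\le2^{1-n}$ for all $n\ge0$.*

*Proof.* Put $\delta=10^{-5}$, and choose $N_0$ with $\pi(Cq^{N_0}>\delta)\le4\cdot10^{-6}$. Let $Q=P^N$ and
$$R=\{x:\ C(x)q^N\le\delta,\ \ |T|1(x)\le1/6\}.$$
By Markov's inequality, $\pi(R^c)\le\delta$. Since $C\ge1$, we have $\|Q^j(x,\cdot)-\pi\|\le\delta^j$ for $x\in R$ and $j\ge1$.

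We first show that long stays outside $R$ are unlikely. Put
$$h_n(x)=\mathbb P_x(M_N,M_{2N},\dots,M_{nN}\notin R),$$
so that $h_0=1$ and $h_{n+1}=Q(1_{R^c}h_n)$. Set
$$p_n=\pi h_n,\qquad s_n=\sup_Rh_n,\qquad d_n=\sup_R|h_n-p_n|.$$
Decomposing according to the last visit to $R$ gives $1-h_n=\sum_{j=1}^nQ^j(1_Rh_{n-j})$. Subtracting the $\pi$-integral of this identity, we get
$$d_n\le\sum_{j=1}^n\delta^js_{n-j}.$$
Also $s_n\le p_n+d_n$, and
$$p_{n+1}=\pi(1_{R^c}h_n)=\pi(R^c)\,p_n+\pi\big(1_R(p_n-h_n)\big)\le\delta p_n+d_n.$$
Starting from $p_0=1$, induction now yields
$$p_n\le100^{-n},\qquad s_n\le2\cdot100^{-n}.\tag{1}$$
Indeed, the bounds on $s_0,\dots,s_{n-1}$ give $d_n\le\frac2{999}100^{-n}$. Together with the bound on $p_n$, this gives the bounds on $s_n$ and $p_{n+1}$.

Now let
$$V=1+1_{R^c}\sum_{n\ge0}10^{n+1}h_n,$$
with values in $[1,\infty]$. Then $QV=\sum_{n\ge0}10^nh_n$. By (1), $\pi V=\pi QV\le1+\frac19$, and $QV\le1+\frac29$ on $R$.

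On $R$ we have $V=1$, so
$$|T|V\le|T|1+(Q+\Pi)(V-1)\le\tfrac16+\tfrac29+\tfrac19=\tfrac12V.$$
Off $R$ we have $V=1+10\,QV$ and $QV\ge1$, so
$$|T|V\le QV+\tfrac{10}9\le\tfrac12V.$$
Therefore $\pi|T|^n1\le\pi|T|^nV\le2^{-n}\pi V\le2^{1-n}$. $\square$

**Lemma 4.** *Given $r>0$, $\Lambda\ge1$ and $\rho\in(0,1)$, there is $r'\in(0,r)$ with the following property. Let $m\ge0$, and let $g$ be holomorphic near a closed disc of radius $r$. If $|g|\le\Lambda^m$ on the disc and $|g|\le4\rho^m$ on its vertical diameter, then $|g|\le4\rho^{m/2}$ on the concentric disc of radius $r'$.*

*Proof.* Translate and rescale to the unit disc, and put $\lambda=\log(\Lambda/\rho)$. The real part of $z^2-2z$ is at most $0$ on the vertical diameter. On the right semicircle it equals $2x^2-2x-1\le-1$, where $x=\operatorname{Re}z$. By the maximum principle,
$$\big|g(z)\,e^{m\lambda(z^2-2z)}\big|\le4\rho^m$$
on the right half-disc. The same applies to $g(-z)$. Hence $|g(z)|\le4\rho^me^{3m\lambda|z|}$ on the whole disc, and it suffices to take $|z|$ so small that $e^{3\lambda|z|}\le\rho^{-1/2}$. $\square$

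## 4. Proof of Theorem 2

Let $\varphi_m(z)=\mathbb Ee^{-zX_m}$. By (H2), $\varphi_m$ is holomorphic and bounded by $L^m$ on the strip $|\operatorname{Re}z|<a$. On the imaginary axis, $\varphi_m(i\theta)=\pi K_\theta^m1$. We study the series
$$F(z)=\sum_{m\ge0}\varphi_m(z).$$
Our aim is to show that $F$ is the Laplace transform of $U$ for small $\operatorname{Re}z>0$, and that $F(z)-1/(\mu z)$ extends to a bounded holomorphic function on a strip around the imaginary axis.

### Step 1. High frequencies

Fix $r\in(0,a)$ and let $\psi(x)=\sup_{|\theta|\ge r}\|K_\theta^\ell(x,\cdot)\|$. This function is measurable because the norm is continuous in $\theta$. By (H3), there is $\gamma\in(0,1)$ with $\beta:=\pi(\psi>1-\gamma)<10^{-6}$.

For $|\theta|\ge r$, the kernel $S=|K_\theta^\ell|$ satisfies
$$\pi S^j\le\pi,\qquad S1\le1-\gamma+\gamma1_{\{\psi>1-\gamma\}}.$$
Thus $\pi S^{j+1}1\le(1-\gamma)\,\pi S^j1+\gamma\beta$, and so
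$$\pi|K_\theta^{j\ell}|1\le\pi S^j1\le(1-\gamma)^j+\beta.$$
Hence there is one multiple $N$ of $\ell$ such that Lemma 3 applies to $T=K_\theta^N$ for all $|\theta|\ge r$. It gives
$$|\varphi_m(i\theta)|\le2^{1-\lfloor m/N\rfloor}\le4\cdot2^{-m/N}\qquad(|\theta|\ge r).$$
Apply Lemma 4 to $\varphi_m$ on the discs of radius $r$ centred at $i\theta$, for $|\theta|\ge2r$. We obtain $r'\in(0,r)$ such that
$$|\varphi_m(z)|\le4\cdot2^{-m/(2N)}\qquad\text{for }|\operatorname{Re}z|<r',\ |\operatorname{Im}z|>2r.\tag{2}$$
So the series $F$ defines a bounded holomorphic function on these two half-strips.

### Step 2. Low frequencies

Here $K_\theta^N$ is not small, but it becomes small after we subtract a multiple of $\Pi$. By (H1) and dominated convergence, we can choose a new $N\ge N_0$ with $\pi|P^N-\Pi|1<10^{-6}$. Put
$$T_\theta=K_\theta^N-\varphi_N(i\theta)\,\Pi.$$
Then $|T_\theta|\le P^N+\Pi$, and
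$$\pi|T_\theta|1\le\pi|P^N-\Pi|1+2|\theta|\,\mathbb E|X_N|.$$
So there is $r_0\in(0,a)$ such that Lemma 3 applies to $T_\theta$ for all $|\theta|\le r_0$.

For $m\ge0$, write $n=\lfloor m/N\rfloor$ and set $c_m(i\theta)=\pi T_\theta^nK_\theta^{m-nN}1$. Lemma 3 gives
$$|c_m(i\theta)|\le4\cdot2^{-m/N}\qquad(|\theta|\le r_0).\tag{3}$$
We have the telescoping identity
$$K_\theta^{nN}=T_\theta^n+\varphi_N(i\theta)\sum_{j=0}^{n-1}T_\theta^j\,\Pi\,K_\theta^{(n-1-j)N}.$$
Apply it to the function $K_\theta^{m-nN}1$ and integrate against $\pi$. This shows that, on the imaginary axis,
$$\varphi_m=c_m+\varphi_N\sum_{j=0}^{n-1}c_{jN}\,\varphi_{m-(j+1)N}.\tag{4}$$

Read as a recursion for $c_m$, identity (4) extends each $c_m$ holomorphically to $|\operatorname{Re}z|<a$. On this strip $|c_m|\le(2L)^m$, since inductively
$$|c_m|\le L^m\Big(1+\sum_{j=0}^{n-1}2^{jN}\Big)\le(2L)^m.$$
By (3) and Lemma 4, there is therefore a disc about $0$, independent of $m$, on which
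$$|c_m(z)|\le4\cdot2^{-m/(2N)}.\tag{5}$$

We have $\varphi_m(z)=1-m\mu z+O(z^2)$ for each $m$, and $c_m=\varphi_m$ for $m<N$. For $m\ge N$, (4) reads
$$c_m=(\varphi_m-\varphi_N\varphi_{m-N})-\varphi_N\sum_{j=1}^{n-1}c_{jN}\,\varphi_{m-(j+1)N}.$$
By induction, $c_m(0)=c_m'(0)=0$ for all $m\ge N$. The Schwarz lemma and (5) then give $\sum_{m\ge N}|c_m(z)|=O(|z|^2)$. Thus the functions
$$c=\sum_{m\ge0}c_m,\qquad b=\varphi_N\sum_{j\ge0}c_{jN}$$
are holomorphic near $0$, with
$$c(0)=N,\qquad b(z)=1-N\mu z+O(z^2).$$

For the same reason, all small real $\sigma>0$ satisfy
$$b_*(\sigma):=\varphi_N(\sigma)\sum_{j\ge0}|c_{jN}(\sigma)|=1-N\mu\sigma+O(\sigma^2)<1.$$
By (4), every partial sum $\Sigma$ of the positive series $F(\sigma)$ satisfies $\Sigma\le\sum_m|c_m(\sigma)|+b_*(\sigma)\Sigma$. Hence $\int e^{-\sigma s}\,U(ds)=F(\sigma)<\infty$.

It follows that $F$ converges absolutely, and is the Laplace transform of $U$, whenever $\operatorname{Re}z$ is small and positive. For such $z$ near $0$, summing (4) over $m$ gives $F=c+bF$. So
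$$F=\frac c{1-b},\tag{6}$$
and the right side has a simple pole at $0$ with residue $N/(N\mu)=1/\mu$.

### Step 3. Inversion

Put $H(z)=F(z)-1/(\mu z)$. By Step 2, we can choose $r\in(0,a)$ such that $F$ is the Laplace transform of $U$ for $0<\operatorname{Re}z<4r$, and $H$ extends from the right half of the disc $|z|<4r$ to a bounded holomorphic function on that disc.

Apply Step 1 with this $r$. The strip $|\operatorname{Re}z|<r'$ is covered by the two half-strips in (2) and by its part $|\operatorname{Im}z|<3r$, which lies in the disc. The two definitions of $H$ agree on the right half of each overlap, and hence on all of it. So $H$ is bounded and holomorphic on the strip.

Put $\eta=r'/2$. On the line $\operatorname{Re}z=\eta$, the function $H$ is the absolutely convergent Laplace transform of
$$D=U-\mu^{-1}\mathrm{Leb}|_{[0,\infty)}.$$

Let $B$ be a nonempty bounded interval and let $0<w\le1$. The piecewise linear functions
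$$g_-(s)=\min\{1,\operatorname{dist}(s,B^c)/w\},\qquad g_+(s)=\max\{0,1-\operatorname{dist}(s,B)/w\}$$
satisfy $g_-\le1_B\le g_+$ and $\int(g_+-g_-)\le3w$. Let $g$ be either of them, and put $\tilde g(z)=\int e^{zs}g(s)\,ds$. The measure $g''$ has total variation at most $4/w$. Two integrations by parts therefore give
$$|\tilde g(z)|\le\frac{C_B}{w|z|^2}\qquad(|\operatorname{Re}z|\le\eta),$$
with $C_B$ independent of $w$.

By Fourier inversion and Fubini's theorem,
$$\int g(s-t)\,D(ds)=\frac1{2\pi i}\int_{\operatorname{Re}z=\eta}e^{zt}\,\tilde g(z)H(z)\,dz.$$
By Cauchy's theorem, the line of integration may be moved to $\operatorname{Re}z=-\eta$. Using the first line for $t\le0$ and the second for $t\ge0$, we see that the integral is $O(w^{-1}e^{-\eta|t|})$, uniformly in $w$ and $t$.

Since $U$ is a positive measure, the inequalities $g_-\le1_B\le g_+$ give
$$|D(B+t)|\le3w/\mu+O(w^{-1}e^{-\eta|t|}).$$
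Taking $w=e^{-\eta|t|/2}$ proves Theorem 2 with $\varepsilon=\eta/2$. This completes the proof of Theorem 1. $\square$

## 5. The Markov renewal theorem

The same proof can keep track of the initial and final states. For measurable $u,v$ with values in $[0,1]$, put
$$U^{u,v}(B)=\sum_{m\ge0}\mathbb E\big[u(M_0)\,v(M_m)\,1_B(X_m)\big].$$

**Theorem 5.** *Under (H1)–(H3), the conclusion of Theorem 2 holds for $U^{u,v}$, with $1/\mu$ replaced by $\pi(u)\pi(v)/\mu$ and with $\varepsilon$ independent of $u$ and $v$.*

Taking $u$ and $v$ to be indicators gives [2, Theorem 5.1], whose two initial laws are $\pi$ and $\pi$ conditioned on a set of positive measure.

*Proof.* Let $\varphi_m^{u,v}(z)=\mathbb E[u(M_0)e^{-zX_m}v(M_m)]$ and $F^{u,v}=\sum_m\varphi_m^{u,v}$. This series converges for small $\operatorname{Re}z>0$ because $U^{u,v}\le U$. Since $|\pi(u\,T^ng)|\le\pi|T|^n1$ whenever $|g|\le1$, the bound (2) holds for $\varphi_m^{u,v}$ with the same constants.

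In Step 2, put $c_m^{u,v}(i\theta)=\pi(u\,T_\theta^nK_\theta^{m-nN}v)$. This satisfies (3), and the telescoping identity gives
$$\varphi_m^{u,v}=c_m^{u,v}+\varphi_N\sum_{j=0}^{n-1}c_{jN}^{u,1}\,\varphi_{m-(j+1)N}^{1,v}.$$
By induction on $m$, for all $u,v$ at once, this recursion extends $c_m^{u,v}$ holomorphically with $|c_m^{u,v}|\le(2L)^m$. So (5) holds for $c_m^{u,v}$ on the same disc.

Let $c^{u,v}=\sum_mc_m^{u,v}$ and $b^u=\varphi_N\sum_jc_{jN}^{u,1}$. Summing the recursion gives $F^{u,v}=c^{u,v}+b^uF^{1,v}$. Since $b^1=b$, it follows that
$$F^{u,v}=c^{u,v}+\frac{b^u\,c^{1,v}}{1-b}.$$
The kernel $T_0=P^N-\Pi$ satisfies $T_01=0$ and $\pi T_0=0$. Hence $b^u(0)=\pi(u)$ and $c^{1,v}(0)=N\pi(v)$, so the residue at $0$ is $\pi(u)\pi(v)/\mu$. The denominator is the same as in (6), so Step 3 applies on a strip that does not depend on $u$ and $v$. $\square$
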